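# Growth thresholds for the uniform Kruskal theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uniform Kruskal theorem is equivalent to $\Pi^1_1$-comprehension. Freund and Uftring showed that its restriction to finitely generated data types is equivalent to Kruskal's theorem. We locate the boundary between these cases in terms of the number of elements that a dilator produces from $n$ points. Over $\mathsf{ACA}_0$, the bound $\binom n{\lfloor n/2\rfloor}$ gives exactly Kruskal's theorem, and the bound $2^n$ gives exactly Kruskal's theorem with labels. The bound $2^nn^d$ gives the labelled theorem with $d$ distinguished children. Every bound $2^nn^{\omega(1)}$ gives $\Pi^1_1$-comprehension. We also sharpen the dichotomy theorem of Freund and Uftring to an exact equivalence over $\mathsf{RCA}_0$.

## 1. Introduction

We write *wpo* for well partial order and *dilator* for normal WPO-dilator. Section 2 recalls the definitions. The uniform Kruskal theorem $\mathsf{UKT}$ says that the initial Kruskal fixed point $\mathcal TW$ of every dilator $W$ is a wpo. Let $\mathsf{KT}$ be Kruskal's theorem for finite ordered trees without labels.

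### Known results

1. Freund, Rathjen and Weiermann [FRW] proved that $\mathsf{UKT}$ is equivalent to $\Pi^1_1$-comprehension over $\mathsf{RCA}_0$ with the chain antichain principle $\mathsf{CAC}$. Freund and Uftring [FU] weakened $\mathsf{CAC}$ to the ascending descending sequence principle $\mathsf{ADS}$. Uftring [U] then proved the equivalence over $\mathsf{RCA}_0$ alone.
2. Over $\mathsf{ACA}_0$, the restriction of $\mathsf{UKT}$ to dilators with finite trace is equivalent to $\mathsf{KT}$ [FU, Propositions 2.1 and 2.2, Corollary 2.6].
3. Let $\psi$ be the restriction of $\mathsf{UKT}$ to dilators with $W(1)$ finite. Then $\psi$ is equivalent to $\Pi^1_1$-comprehension over $\mathsf{RCA}_0+\mathsf{CAC}$. Yet all $\Pi^1_2$-theorems of $\mathsf{RCA}_0+\psi$ follow in $\mathsf{RCA}_0$ from the well-foundedness of $\omega^{\omega^\omega}$ [FU, Theorems 3.5 and 3.9].

There are three related results. Freund and Manca [FM] showed that $\mathsf{UKT}$ for strongly normal dilators amounts to $\Pi^1_1$-induction. For linear orders, Aguilera, Pakhomov and Weiermann [APW] obtained $\Pi^1_1$-comprehension from dilators that preserve finiteness. Kruskal's theorem with labels is equivalent to the well-ordering principle for $X\mapsto\vartheta(\Omega^\omega\cdot X)$; see Buriola and Weiermann [BW] and the discussion in [FKM].

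### New results

Let $[n]$ be the discrete order on $n$ points. The *growth* of $W$ is
$$\gamma_W(n)=|W([n])|.$$
This is the largest size of $W(X)$ for $|X|=n$. For $f:\mathbb N\to\mathbb N$, let $\mathsf{UKT}[f]$ be the restriction of $\mathsf{UKT}$ to dilators with $\gamma_W(n)\le f(n)$ for all large $n$.

Call $g$ *superpolynomial* if for every $c$ we eventually have $g(n)\ge n^c$. Call it *polynomially bounded* if for some $c$ we eventually have $g(n)\le n^c$; negative values are allowed. Put
$$\beta_d(n)=\binom nd\binom{n-d}{\lfloor (n-d)/2\rfloor}=\Theta\big(2^nn^{d-1/2}\big).$$

Fix $d\ge0$ and consider finite ordered trees with labels in a partial order $L$. Recursively, put $\ell(s_1,\dots,s_m)\trianglelefteq_d\ell'(t_1,\dots,t_n)$ if one of the following holds:

- $\ell(s_1,\dots,s_m)\trianglelefteq_d t_j$ for some $j$;
- $\ell\le\ell'$, and some strictly increasing $h$ satisfies $s_i\trianglelefteq_d t_{h(i)}$ for all $i\le m$ and $h(i)=i$ for all $i\le\min(d,m)$.

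Let $\mathsf{KT}_d$ say that $\trianglelefteq_d$ is a wpo whenever $L$ is. So $\mathsf{KT}_0$ is Kruskal's theorem with labels.

**Theorem A.** *$\mathsf{ACA}_0$ proves the following for all $f$ and $d$.*

*(a) If $f$ is superpolynomial and $f-\beta_0$ is polynomially bounded, then $\mathsf{UKT}[f]$ is equivalent to $\mathsf{KT}$.*

*(b) If $f-\beta_d$ is superpolynomial and $f-\beta_{d+1}$ is polynomially bounded, then $\mathsf{UKT}[f]$ is equivalent to $\mathsf{KT}_d$.*

*(c) If $f(n)/2^n$ is superpolynomial, then $\mathsf{UKT}[f]$ is equivalent to $\Pi^1_1$-comprehension.*

For example:

| $f(n)$ | $\mathsf{UKT}[f]$ is equivalent to |
|---|---|
| $\binom n{\lfloor n/2\rfloor}$ | Kruskal's theorem |
| $\binom n{\lfloor n/2\rfloor}+n^{\lfloor\log n\rfloor}$, or $2^n$ | Kruskal's theorem with labels |
| $2^nn^d$ | $\mathsf{KT}_d$ |
| $2^nn^{\lfloor\log n\rfloor}$ | $\Pi^1_1$-comprehension |

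The strength increases strictly at the first and last thresholds. The true $\Pi^1_1$-sentence $\mathsf{KT}$ holds in the $\omega$-model of arithmetical sets. But $\mathsf{KT}_0$ fails there, since it yields the well-ordering principle for $X\mapsto\varepsilon_X$ and hence $\mathsf{ACA}_0^+$ [BW, MM].

At the other end, Theorem A shows that $\mathsf{UKT}$ for all dilators of growth at most $2^nn^{O(1)}$ is equivalent to the $\Pi^1_2$-sentence $\forall d\,\mathsf{KT}_d$. Now $\Pi^1_1\text{-}\mathsf{CA}_0$ proves this sentence and reflects it into a countable coded $\beta$-model [Si, Theorem VII.2.10]. So it proves the consistency of $\mathsf{ACA}_0+\forall d\,\mathsf{KT}_d$. We do not prove here that consecutive principles $\mathsf{KT}_d$ are inequivalent.

The main work is the upper bound in (b), which covers dilators with infinite trace and arbitrary order relations. Slow growth forces their constructors to be almost symmetric. An argument with Rado's order then shows that a simple counting condition suffices for comparability.

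For the second theorem we use three principles:

- $\mathsf{Prod}$: the product of two wpos is a wpo.
- $\mathsf{RT}^1_k$: every $k$-colouring of $\mathbb N$ has an infinite colour class.
- $\mathsf H$: for every $k$, if $\mathsf{RT}^1_k$ holds, then the subword order on words over $k$ letters is a wpo.

Towsner [T] showed, using $\omega$-models, that $\mathsf{Prod}$ lies strictly between $\mathsf{ADS}$ and $\mathsf{CAC}$, even over $\mathsf{WKL}_0$. The sentence $\mathsf H$ is $\Pi^1_2$.

**Theorem B.** *$\mathsf{RCA}_0$ proves*
$$\psi\ \leftrightarrow\ \mathsf H\wedge(\mathsf{Prod}\to\Pi^1_1\text{-comprehension}).$$
*The theories $\mathsf{RCA}_0+\psi$ and $\mathsf{RCA}_0+\mathsf H$ have the same $\Pi^1_2$-theorems. The theory $\mathsf{WKL}_0+\mathsf{ADS}+\psi$ does not prove arithmetical comprehension.*

Thus $\mathsf{CAC}$ in the dichotomy of [FU] can be weakened to $\mathsf{Prod}$, but not to $\mathsf{ADS}$.

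## 2. Conventions

A *quasi embedding* is an order-reflecting map between partial orders. It is necessarily injective. Every injection onto an antichain is a quasi embedding. A sequence $(x_i)$ is *bad* for a relation $\preceq$ if there are no $i<j$ with $x_i\preceq x_j$. In a sum $X+Y$, the summands are incomparable.

A *PO-dilator* is a functor $W$ on partial orders and quasi embeddings that preserves embeddings and has natural finite supports $\operatorname{supp}\sigma\subseteq X$ for $\sigma\in W(X)$. For each suborder $a\subseteq X$, the inclusion must identify $W(a)$ with $\{\sigma:\operatorname{supp}\sigma\subseteq a\}$. We write $g\sigma$ for $W(g)(\sigma)$ whenever $g$ is a quasi embedding defined at least on $\operatorname{supp}\sigma$.

We call $W$ *normal* if $\sigma\le\tau$ implies that every element of $\operatorname{supp}\sigma$ is below some element of $\operatorname{supp}\tau$. A *dilator* is a normal PO-dilator that preserves wpos. Its *trace* consists of the pairs $(a,\sigma)$ with $\sigma\in W(a)$ and $\operatorname{supp}\sigma=a$, where $a$ ranges over representatives of the finite partial orders. All these objects are countable and coded as in [FRW].

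For normal $W$, the partial order $\mathcal TW$ comes with a bijection $\kappa:W(\mathcal TW)\to\mathcal TW$ such that
$$\kappa\sigma\le\kappa\tau\iff\sigma\le\tau\ \text{ or }\ \kappa\sigma\le x\text{ for some }x\in\operatorname{supp}\tau.\tag{1}$$
Its elements are finite terms. The elements of $\operatorname{supp}\sigma$ lie below $\kappa\sigma$ and have smaller height.

We use the following result, which holds in $\mathsf{RCA}_0$ [FU, Proposition 2.1].

**Monotonicity.** *Let $W$ be a dilator. If quasi embeddings $g,h:X\to Y$ satisfy $g(x)\le h(x)$ for all $x$, then $g\sigma\le h\sigma$ for all $\sigma\in W(X)$.*

In Sections 3–6 we work in $\mathsf{ACA}_0$. This theory proves Higman's lemma and the closure of wpos under finite sums and products. It also proves that the Kleene–Brouwer order of a well-founded tree and the multiset order over a well order are well orders. The multiset order compares the weakly decreasing enumerations of finite multisets lexicographically.

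## 3. Slow growth forces symmetry

Let $a=\operatorname{supp}\sigma$ have $m$ elements. A permutation $\pi$ of $a$ is a *symmetry* of $\sigma$ if $(g\circ\pi)\sigma=g\sigma$ for a bijection $g:a\to[m]$. The same equation then holds for every injection $g$ of $a$ onto an antichain.

**Definition 3.1.** A dilator is *$d$-symmetric* if there is an $m_0$ with the following property. Whenever $|\operatorname{supp}\sigma|\ge m_0$, there are $d$ elements of $\operatorname{supp}\sigma$ such that every even permutation fixing each of them is a symmetry of $\sigma$.

The next lemma is classical (cf. [DM, Section 5.2]). We include a proof, based on Bochert's argument, to show that it is available in our base theory.

**Lemma 3.2.** *Fix $d$. For large $m$, every subgroup $G\le\operatorname{Sym}(m)$ of index less than $\binom m{d+1}$ contains $\operatorname{Alt}(A)$ for a set $A$ with $|A|\ge m-d$.*

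*Proof.* Alternating groups on two intersecting sets of size at least three generate the alternating group on the union. So the maximal sets $A$ with $|A|\ge3$ and $\operatorname{Alt}(A)\le G$ are disjoint. Adding singletons gives a $G$-invariant partition, say with $t$ parts. Let $T$ contain one point from each part. Then $H=G\cap\operatorname{Sym}(T)$ contains no 3-cycle, and its index in $\operatorname{Sym}(T)$ is at most $m^{d+1}$.

Take $B\subseteq T$ of least size whose pointwise stabilizer in $H$ is trivial. Suppose $|B|>t/2$. Then some $g\ne1$ in $H$ fixes $T\setminus B$ pointwise. Let $u\in B$ be moved by $g$. Some $h\ne1$ in $H$ fixes $B\setminus\{u\}$ pointwise, and it must move $u$. So $u$ is the only point moved by both $g$ and $h$. Their commutator is a 3-cycle, a contradiction.

Hence $|B|\le t/2$. Since $H\cap\operatorname{Sym}(T\setminus B)$ is trivial, we get $\lceil t/2\rceil!\le m^{d+1}$. For large $m$, a largest part $A$ therefore has $|A|\ge m/t\ge d+3$.

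The partition has at most $m^{d+1}$ images under $\operatorname{Sym}(m)$, and every set of size $|A|$ is a part of one of them. So $\binom m{|A|}\le m^{d+2}$. For large $m$ this forces $|A|\ge m-d-2>m/2$. Then $A$ is $G$-invariant, so $\binom m{|A|}$ is at most the index of $G$. This gives $m-|A|\le d$. ∎

A *constructor of arity $m$* is an element $q\in W([m])$ with support $[m]$. Let $i(q)$ be the index of its group of symmetries in $\operatorname{Sym}(m)$. Applying all injections $[m]\to[n]$ to $q$ produces exactly $\binom nm i(q)$ elements of $W([n])$. Each has a support of size $m$.

**Proposition 3.3.** *If $\gamma_W-\beta_0$ is polynomially bounded, then $W$ has finite trace. If $\gamma_W-\beta_{d+1}$ is polynomially bounded, then $W$ is $d$-symmetric.*

*Proof.* Suppose $\gamma_W(n)\le\beta_e(n)+n^c$ for large $n$. We claim that all constructors $q$ of sufficiently large arity $m$ satisfy $i(q)<\binom me$.

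Otherwise, fix a constructor of some arity $m'>c$. Take a counterexample of large arity $m>m'$ and put $n=2m-e$. Then
$$\gamma_W(n)\ge\binom nm\binom me+\binom n{m'}=\beta_e(n)+\binom n{m'}>\beta_e(n)+n^c,$$
a contradiction.

Every $\sigma$ is sent to a constructor by any bijection from its support to a discrete order. For $e=0$, the claim therefore bounds the size of all supports. As $W$ is finite on finite orders, its trace is finite. For $e=d+1$, apply Lemma 3.2. ∎

## 4. Decompositions

We isolate a property shared by labelled trees and symmetric dilators.

**Definition 4.1.** Let $W$ be a normal PO-dilator and $X=\mathcal TW$. A *$d$-decomposition* consists of disjoint countable sets $P_{k,r}$ for $k,r\in\mathbb N$, each with a relation $\preceq$ that has no infinite bad sequence. Transitivity is not required.

Each $p\in P_{k,r}$ is called a *presentation of shape $(k,r)$* of some $\sigma\in W(X)$. It has *points* $x_1,\dots,x_k\in\operatorname{supp}\sigma$ and *blocks* $b_1,\dots,b_r\subseteq\operatorname{supp}\sigma$. We write $\sigma',x_i',b_s'$ for the data of $p'$. Two conditions must hold.

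**(D1)** There is an $m_0$ such that each $\sigma\in W(X)$ has a presentation of shape $(d,1)$, or of shape $(k,0)$ with $k<m_0$.

**(D2)** For every $p$ there is a number $N$ with the following property. Suppose $p\preceq p'$ and $x_i\le x'_i$ for all $i$, but $\sigma\not\le\sigma'$. Then there are an index $s$ and a presentation of $\sigma'$ such that:

- its points are those of $p'$, followed by at most $N$ elements of $b'_s$;
- its blocks are those of $p'$ with the $s$-th removed, followed by at most $N$ subsets of $b'_s$;
- for each new block there is a $z\in b_s$ such that no element of that block is $\ge z$.

The order $\trianglelefteq_d$ is $\mathcal TW$ for $W(X)=L\times X^{<\omega}$. Here $(\ell,w)\le(\ell',w')$ means that $\ell\le\ell'$ and that $w$ has a Higman embedding into $w'$ fixing the first $\min(d,|w|)$ positions.

**Proposition 4.2.** *If $L$ is a wpo, this $W$ has a $d$-decomposition.*

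*Proof.* A presentation of $(\ell,w)$ cuts $w$ into $k+r$ consecutive pieces. The pieces are named "point $1$", …, "point $k$", "block $1$", …, "block $r$", in any order. Point pieces have length one, and block pieces may be empty. The first $\min(d,k+r)$ pieces must be points. The set $b_s$ consists of the letters of block piece $s$.

Put $p\preceq p'$ if $\ell\le\ell'$ and the names occur in the same order. Each shape allows finitely many orders of names, so there is no infinite bad sequence. Condition (D1) holds with $m_0=d$.

In the situation of (D2), some block piece $z_1\cdots z_m$ of $p$ does not embed into the corresponding piece of $p'$. Greedy matching writes the latter as $v_1y_1\cdots v_{l-1}y_{l-1}v_l$, where $l\le m$ and no letter of $v_i$ is $\ge z_i$. Make the letters $y_i$ new points and the words $v_i$ new blocks. So $N=|w|$ works. ∎

**Proposition 4.3.** *Every $d$-symmetric dilator has a $d$-decomposition.*

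*Proof.* A presentation consists of $\sigma$ and a partition of its support into points $x_1,\dots,x_k$ and possibly empty blocks $b_1,\dots,b_r$. We require that every even permutation of a single block is a symmetry of $\sigma$. Then (D1) follows from Definition 3.1.

Let $p,p'$ have the same shape. Let $C=(C_1,\dots,C_r)$ with $C_s\subseteq b'_s$. Define a finite order $E(p,p',C)$ as follows. Its elements are those of $\operatorname{supp}\sigma'$, together with a new element $\tilde z$ for each $z\in b_1\cup\dots\cup b_r$. Its only strict inequalities are
$$\tilde z<c\qquad(z\in b_s,\ c\in C_s).$$
Let $\iota$ be the inclusion of $\operatorname{supp}\sigma'$ into this order. Define $g$ on $\operatorname{supp}\sigma$ by
$$g(x_i)=x'_i,\qquad g(z)=\tilde z.\tag{2}$$
Both maps are injections onto antichains. Call $C$ a *witness* for $(p,p')$ if $g\sigma\le\iota\sigma'$ in $W(E(p,p',C))$. Its *size* is $\sum_s|C_s|$. Put $p\preceq p'$ if there is a witness.

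**Step 1. The relation $\preceq$ has no infinite bad sequence.**

Let $p_0,p_1,\dots$ have shape $(k,r)$, where $p_j$ presents $\sigma_j$ and has blocks $b^j_s$. Let $R$ consist of $k$ isolated points and all pairs $(j,y)$ with $y$ in a block of $p_j$. Put $(i,y)<(j,y')$ if $i<j$ and $y\in b^i_s$, $y'\in b^j_s$ for the same $s$. This is a wpo.

Let $g_j$ send the points of $p_j$, in order, to the isolated points. Let it send each block element $y$ to $(j,y)$. Since $W(R)$ is a wpo, there are $i<j$ with $g_i\sigma_i\le g_j\sigma_j$. Restricting to the ranges of $g_i$ and $g_j$ shows that $(b^j_1,\dots,b^j_r)$ is a witness for $(p_i,p_j)$.

**Step 2. For every $p$ there is an $N_0$ such that $p\preceq p'$ always has a witness of size at most $N_0$.**

Suppose not. Then there are presentations $p_1,p_2,\dots$ and witnesses $C^j$ of least size for $(p,p_j)$ whose sizes are unbounded. After passing to a subsequence, there is an $s_0$ with $|C^j_{s_0}|\ge j$ for all $j\ge1$. Choose surjections $\varphi_j:C^j_{s_0}\to\{0,\dots,j-1\}$.

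Form the set $R$ and the maps $g_j$ as in Step 1, but use a different order. Put $(i,y)<(j,y')$ if $i<j$ and one of the following holds:

- $y\in C^i_{s_0}$ and $y'\in C^j_{s_0}$, and either $\varphi_i(y)=\varphi_j(y')$ or $i<\varphi_j(y')$;
- $y\in C^i_s$ and $y'\in C^j_s$ for some $s\ne s_0$;
- $y\notin\bigcup_sC^i_s$ and $y'\notin\bigcup_sC^j_s$.

The first clause is Rado's order [Ra], with points replaced by finite antichains. The relation is transitive.

To see that $R$ is a wpo, take an infinite sequence without repetitions. Pass to a subsequence in one of the finitely many components, with strictly increasing first coordinates. In the first component, the $\varphi$-values either repeat or are unbounded, and both cases give an increasing pair. In the other components every pair is increasing.

So there are $i<j$ with $g_i\sigma_i\le g_j\sigma_j$. Extend $R$ by new minimal elements $\tilde z$ for the block elements $z$ of $p$. For $z\in b_s$ and $w\in R$, put
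$$\tilde z<w\iff(i,c)\le w\text{ for some }c\in C^i_s.$$
Let $g$ send the points of $p$ to the isolated points, and send $z$ to $\tilde z$. The ranges of $g$ and $g_i$ together form a copy of $E(p,p_i,C^i)$. Hence
$$g\sigma\le g_i\sigma_i\le g_j\sigma_j.$$
The ranges of $g$ and $g_j$ together form a copy of $E(p,p_j,C)$, where
$$C_s=\{y:(i,c)<(j,y)\text{ for some }c\in C^i_s\}\subseteq C^j_s.$$
So $C$ is a witness for $(p,p_j)$. But $C_{s_0}$ omits every $y$ with $\varphi_j(y)=i$, because all values of $\varphi_i$ are less than $i$. Such a $y$ exists. This contradicts the minimality of $C^j$.

**Step 3. Suppose $p\preceq p'$, and let $D_s\subseteq b'_s$ satisfy $|D_s|\ge N_0+2$ for all $s$. Then some witness has $C_s\subseteq D_s$ for all $s$.**

Take a witness $C$ of size at most $N_0$. For each $s$, choose a permutation of $b'_s$ that maps $C_s$ into $D_s$. We can make it even by composing, if necessary, with a transposition of two unused elements of $D_s$.

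The product $\pi$ of these permutations is a symmetry of $\sigma'$. It extends to an isomorphism $E(p,p',C)\to E(p,p',\pi C)$ that fixes the range of $g$ pointwise. So $\pi C$ is a witness.

**Step 4. Let $C$ be a witness for $(p,p')$, with each $C_s$ disjoint from $\operatorname{supp}\sigma$. Suppose that in $X$ we have $x_i\le x'_i$ for all $i$, and $z\le c$ for all $z\in b_s$ and $c\in C_s$. Then $\sigma\le\sigma'$.**

The supports $a=\operatorname{supp}\sigma$ and $a'=\operatorname{supp}\sigma'$ may overlap, so this needs an argument. Let $F$ consist of $a\cup a'$ and the new elements $\tilde z$. Define the injection $g:a\to F$ by (2). Let $\sqsubseteq$ be the reflexive transitive relation on $F$ generated by
$$u\sqsubseteq g(u)\quad(u\in a),\qquad\tilde z\sqsubseteq c\quad(z\in b_s,\ c\in C_s).$$

Map $F$ into the lexicographic product $X\times\{0<1\}$ by $u\mapsto(u,0)$ for $u\in a\cup a'$ and $\tilde z\mapsto(z,1)$. This map is injective. It preserves the generating relations, since $c\notin a$ gives $z<c$. So $\sqsubseteq$ is a partial order, and the inclusion $e:(a\cup a',\le_X)\to(F,\sqsubseteq)$ is a quasi embedding.

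Next, $g:(a,\sqsubseteq)\to(F,\sqsubseteq)$ is a quasi embedding. Indeed, no generating relation starts at an element of $C_s$, and no such element lies in the range of $g$. Hence $g(u)\sqsubseteq g(v)$ implies $g(v)=g^{n+1}(u)$ for some $n\ge0$. Injectivity gives $v=g^n(u)$, so $u\sqsubseteq v$. By monotonicity, $e\sigma\le g\sigma$ in $W(F)$.

Finally, consider the suborder of $F$ formed by $a'$ and the elements $\tilde z$. The identity map from this suborder to $E(p,p',C)$ is a quasi embedding. Since $C$ is a witness, we get $g\sigma\le e\sigma'$ in $W(F)$. Thus $e\sigma\le e\sigma'$, and so $\sigma\le\sigma'$.

**Step 5. Condition (D2) holds with $N=N_0+2+|\operatorname{supp}\sigma|$.**

Let $p'$ be as in (D2), and put
$$U_s=\{y\in b'_s:z\le y\text{ for all }z\in b_s\}.$$
If $|U_s|\ge N$ for all $s$, then Step 3 applies to $D_s=U_s\setminus\operatorname{supp}\sigma$. Step 4 then gives $\sigma\le\sigma'$, contrary to assumption.

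So $|U_s|<N$ for some $s$. Make the elements of $U_s$ new points. For each $y\in b'_s\setminus U_s$, choose $z\in b_s$ with $z\not\le y$. Group these $y$ into at most $|b_s|\le N$ new blocks according to the chosen $z$. Even permutations of the new blocks are still symmetries. This gives the required presentation. ∎

## 5. The upper bound

### A notation system

For a linear order $\alpha$, we use a linear order $O_d(\alpha)$ of finite terms of three kinds:

- constants $c_\xi$ with $\xi\in\alpha$;
- terms $M(A)$, whose arguments form a finite multiset $A$ of terms;
- terms $\theta_\xi(t_1,\dots,t_n)$ with $\xi\in\alpha$, $n\ge d$ and $t_1<\dots<t_n$.

An auxiliary order $\prec$ puts constants before $M$-terms and $M$-terms before $\theta$-terms. It compares constants by their indices and $M$-terms by the multiset order over $<$. It compares $\theta$-terms lexicographically by
$$(\xi,t_1,\dots,t_d,n,t_{d+1},\dots,t_n),$$
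again using $<$ on arguments. The order $<$ has these properties:

**(O1)** Every argument of $t$ is less than $t$.

**(O2)** If $s\prec t$ and all arguments of $s$ are less than $t$, then $s<t$.

The three kinds of expressions, ordered by $\prec$, define a predilator on linear orders. The system $O_d(\alpha)$ is the notation system for its Bachmann–Howard fixed point. Freund [F] constructs this system for any predilator and proves in $\mathsf{RCA}_0$ that it is a linear order satisfying (O1) and (O2).

Two consequences are immediate:

**(O3)** The map $M$ is strictly increasing for the multiset order.

**(O4)** Constants are less than all other terms. The terms below a given $\theta$-term are closed under $M$.

Let $\mathsf{WO}_d$ say that $O_d(\alpha)$ is a well order whenever $\alpha$ is. Let $\Lambda$ be the linear order of head symbols: first the $c_\xi$, then $M$, then the $\theta_\xi$. We list the arguments of an $M$-term in weakly increasing order.

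**Lemma 5.1.** *Let $s$ and $t$ have arguments $s_1,\dots,s_m$ and $t_1,\dots,t_n$. Suppose the head of $s$ is at most that of $t$. Suppose an injection $h$ satisfies $s_i\le t_{h(i)}$ for all $i\le m$, and $h(i)\le d$ for $i\le\min(d,m)$. Then $s\le t$.*

*Proof.* By (O1) and (O2), it suffices to show $s=t$ or $s\prec t$. This is clear for different heads, for constants, and for $M$-terms.

Let both heads be $\theta_\xi$. If an increasing list is dominated entrywise by a permutation of another increasing list, then it is dominated entrywise by that list itself. So $s_i\le t_i$ for $i\le d$. Also $m\le n$, and if $m=n$ then $s_i\le t_i$ for all $i$. ∎

Regard terms as trees with labels in $\Lambda$. By induction, Lemma 5.1 and (O1) show that $s\trianglelefteq_d t$ implies $s\le t$. Hence
$$\mathsf{KT}_d\text{ implies }\mathsf{WO}_d.\tag{3}$$

### From bad sequences to descending sequences

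The next proof adapts the method of reification, as used for Kruskal's theorem in [RW, Ha].

**Proposition 5.2.** *Assume $\mathsf{WO}_d$. If $W$ has a $d$-decomposition, then $X=\mathcal TW$ is a wpo.*

*Proof.* **Types.** We generate finite objects called rules and types. A *type* is a finite set of rules. A *rule* has the form
$$\rho=(u;Y_1,\dots,Y_k;Z_1,\dots,Z_r).$$
Here $u$ is a finite bad sequence in $P_{k,r}$. Each *entry* $Y_i$ or $Z_s$ is a previously generated type or the symbol $*$. We allow $Z_s=*$ only when $(k,r)=(d,1)$. For an entry $U$ of a rule of the type $Y$, let $U^\circ$ be $Y$ if $U=*$, and $U$ otherwise.

Define sets $\|Y\|\subseteq X$ inductively. We put $\kappa\sigma\in\|Y\|$ if there are a rule $\rho\in Y$ as above and a presentation $p\in P_{k,r}$ of $\sigma$ such that
$$u^\frown p\text{ is bad},\qquad x_i\in\|Y_i^\circ\|\text{ for all }i,\qquad b_s\subseteq\|Z_s^\circ\|\text{ for all }s.$$
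Membership is witnessed by a finite derivation, so this definition is available in $\mathsf{ACA}_0$.

**Reduction.** For $t\in\|Y\|$ we define a type $Y[t]$ by recursion on the height of $t$. Choose the least pair $\rho,p$ witnessing $t\in\|Y\|$, and the least $N$ for $p$ in (D2). Obtain $Y[t]$ from $Y$ by replacing $\rho$ with the following rules.

1. The rule $\rho$ with $u$ replaced by $u^\frown p$.
2. For each $i$, the rule $\rho$ with $Y_i$ replaced by $Y_i^\circ[x_i]$.
3. For each $s$, each $l\le N$, and each list $z_1,\dots,z_m\in b_s$ with $0\le m\le N$, the rule obtained from $\rho$ as follows. Replace $u$ by the empty sequence. Append $l$ copies of $Z_s$ to the point entries. Remove the $s$-th block entry, and append the block entries $Z_s^\circ[z_1],\dots,Z_s^\circ[z_m]$.

Rules of the third kind have no block entry $*$. So all the new rules are permitted.

**Claim 1.** *If $t,t'\in\|Y\|$ and $t\not\le t'$, then $t'\in\|Y[t]\|$.*

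We use induction on the height of $t'$, for all $Y$ and $t$ at once. Write $t=\kappa\sigma$ and $t'=\kappa\sigma'$. Let $\rho',p'$ witness $t'\in\|Y\|$.

Every $y\in\operatorname{supp}\sigma'$ satisfies $t\not\le y$. If such a $y$ lies in $\|Y\|$, it therefore lies in $\|Y[t]\|$ by induction. So the requirements imposed by entries $*$ remain satisfied when $Y$ is replaced by $Y[t]$. This settles the case $\rho'\ne\rho$.

Suppose $\rho'=\rho$. There are three cases.

- If $p\not\preceq p'$, then $u^\frown p^\frown p'$ is bad. The rule of the first kind applies.
- If $x_i\not\le x'_i$ for some $i$, then $x'_i\in\|Y_i^\circ[x_i]\|$ by induction. A rule of the second kind applies.
- Otherwise (D2) applies, since $\sigma\not\le\sigma'$ by (1). By induction, each new block lies in $\|Z_s^\circ[z]\|$ for its associated $z\in b_s$. A rule of the third kind applies to the new presentation.

This proves Claim 1.

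**Values.** Consider the tree of all finite bad sequences that lie in a single $P_{k,r}$. It has no infinite path, so its Kleene–Brouwer order is a well order. In this order, proper extensions are smaller. Let $\alpha$ be the multiset order over it. We identify $u$ with the multiset $\{u\}$.

The *level* of a rule is $\omega+j$ if it has a block entry $*$, and $j$ otherwise. Here $j$ is the number of point entries $*$. All levels are at most $\omega+d$. A rule of level $\omega+d$ has only $*$ as entries.

We define values $v(\rho)$ and $o(Y)$ in $O_d(\alpha)$ by simultaneous recursion. Braces denote multisets, and unions add multiplicities. Put
$$v(\rho)=M\Big(\{c_u\}\cup\{o(Y_i):Y_i\ne*\}\cup\big\{M\{o(Z_s)\}:Z_s\ne*\big\}\Big).$$

For a type $Y$, let $\xi\in\alpha$ be the multiset of first components of its rules of level $\omega+d$. For $\lambda<\omega+d$, put
$$w_\lambda=M\{v(\rho):\rho\in Y\text{ has level }\lambda\}.$$
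Let $n\ge0$ be least such that all finite levels in $Y$ are below $n$. Write
$$(y_1,\dots,y_{d+n})=(w_{\omega+d-1},\dots,w_\omega,w_{n-1},\dots,w_0),$$
where the first part is empty if $d=0$. Put $\hat y_i=M\{y_1,\dots,y_i\}$ and
$$o(Y)=\theta_\xi(\hat y_1,\dots,\hat y_{d+n}).$$
By (O3), the $\hat y_i$ are strictly increasing. Passing from the $y_i$ to the $\hat y_i$ preserves the position and direction of the first difference between two lists.

**Claim 2.** *If $t\in\|Y\|$, then $o(Y[t])<o(Y)$.*

We use induction on the height of $t$, for all $Y$ at once. If a type $U$ is an entry of a rule of $Y$, then $o(U)$ is a proper subterm of $o(Y)$. So $o(U)<o(Y)$. Any other type entry in $Y[t]$ has the form $U^\circ[x]$, with $x$ of smaller height than $t$. By induction,
$$o(U^\circ[x])<o(U^\circ)\le o(Y).$$
By (O4), all arguments of $o(Y[t])$ are therefore less than $o(Y)$. By (O2), it remains to show $o(Y[t])\prec o(Y)$.

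Let $\rho$ be the removed rule and $\lambda$ its level. Each new rule has either a lower level, or level $\lambda$ and a smaller value:

1. For the first kind, $c_u$ decreases.
2. For the second kind, the level drops if $Y_i=*$. Otherwise $o(Y_i)$ decreases.
3. For the third kind, the level drops from infinite to finite if $Z_s=*$. Otherwise the level is unchanged. Then $c_u$ and $M\{o(Z_s)\}$ are replaced by a constant, copies of $o(Z_s)$, and terms $M\{o(Z_s[z])\}$. All of these are less than $M\{o(Z_s)\}$.

If $\lambda=\omega+d$, only the rule of the first kind keeps this level. So $\xi$ decreases.

If $\lambda<\omega+d$, then $\xi$ and all $w_\mu$ with $\mu>\lambda$ are unchanged, while $w_\lambda$ decreases. For infinite $\lambda$, the first difference is thus a decrease among the first $d$ arguments. For finite $\lambda$, the first $d$ arguments are unchanged. The number $n$ is also unchanged, because the rule of the first kind has level $\lambda$. The first difference is then a decrease in a later argument. This proves Claim 2.

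**Conclusion.** Let $Y^0$ have one rule for each shape in (D1), with empty $u$ and all entries $*$. By induction on height, $\|Y^0\|=X$.

Suppose $t_0,t_1,\dots$ is bad in $X$. By Claim 1, we can define $Y^{n+1}=Y^n[t_n]$ while maintaining $t_j\in\|Y^n\|$ for all $j\ge n$. By Claim 2, the values $o(Y^n)$ form an infinite descending sequence in $O_d(\alpha)$. This contradicts $\mathsf{WO}_d$. ∎

Combining (3) with Propositions 4.2, 4.3 and 5.2 gives the following. It needs no finiteness assumption on the dilators.

**Theorem 5.3.** *The principles $\mathsf{KT}_d$ and $\mathsf{WO}_d$ are equivalent. They imply $\mathsf{UKT}$ for all $d$-symmetric dilators.*

## 6. Lower bounds and proof of Theorem A

We make dilators grow slowly by giving their constructors extra arguments. Padding is also used in [APW] and [FU]. To obtain sharp bounds, we pad with unordered sets of widely separated sizes.

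For finite $a,b\subseteq X$, write $a\le^*b$ if some injection $h:a\to b$ satisfies $x\le h(x)$ for all $x\in a$. This is a partial order. It is reflected by quasi embeddings and preserved by embeddings. By Higman's lemma, it is a wpo when $X$ is.

Both constructions below have the form
$$V(X)=\{0\}+X+V'(X).$$
The first two summands give a constant $0$ and a unary operation $S$ on $\mathcal TV$. If $v\in\mathcal TV$ comes from the third summand, then (1) gives
$$v\not\le0,\qquad v\le S^iw\iff v\le w.\tag{4}$$

**Proposition 6.1.** *If $f-\beta_d$ is superpolynomial, then $\mathsf{UKT}[f]$ implies $\mathsf{WO}_d$.*

*Proof.* Let $\alpha$ be a well order. Give $L=\Lambda\times\mathbb N$ the product order, which is a wpo. Enumerate it without repetition as $\ell_0,\ell_1,\dots$. Choose $m_0<m_1<\cdots$ such that $m_i$ is at least the second component of $\ell_i$, and
$$1+n+(i+1)n^{d+m_i}\le f(n)-\beta_d(n)\qquad\text{for all }n\ge d+m_{i+1}.$$
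Write $m(\ell_i)=m_i$. Put
$$V'(X)=\{(\ell,e,b):\ell\in L,\ e,b\subseteq X\text{ disjoint},\ |e|=d,\ |b|=m(\ell)\}.$$
Order this set componentwise, using $\le^*$ on sets. The support of $(\ell,e,b)$ is $e\cup b$. Quasi embeddings act by taking images. Then $V$ is a dilator.

For $d+m_{i+1}\le n<d+m_{i+2}$ we have
$$\gamma_V(n)=1+n+\sum_{j\le i+1}\binom nd\binom{n-d}{m_j}\le1+n+(i+1)n^{d+m_i}+\beta_d(n)\le f(n).$$
So $\mathcal TV$ is a wpo by $\mathsf{UKT}[f]$.

Define $J:O_d(\alpha)\to\mathcal TV$ recursively. Let $t$ have head $\lambda$ and arguments $t_1,\dots,t_n$, and put $\ell=(\lambda,n)$. Let $v_i=J(t_i)$ for $i\le n$, and $v_i=0$ for $i>n$. Put
$$J(t)=\kappa\big(\ell,\ \{S^iv_i:1\le i\le d\},\ \{S^iv_i:d<i\le d+m(\ell)\}\big).$$
The elements $S^iv_i$ are distinct, since no $v_i$ begins with $S$.

We show by induction on $t$ that $J(s)\le J(t)$ implies $s\le t$. By (1), there are two cases.

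Suppose $J(s)\le S^iv_i$ for some $i$. Then (4) gives $i\le n$ and $J(s)\le J(t_i)$. So $s\le t_i<t$.

Otherwise the two triples compare componentwise. Then the head of $s$ is at most that of $t$. There is also an injection $h$ on the argument positions of $s$, with $h(i)\le d$ for $i\le d$, such that
$$J(s_i)\le S^iJ(s_i)\le S^{h(i)}v_{h(i)}.$$
By (4) and induction, $h(i)\le n$ and $s_i\le t_{h(i)}$. Lemma 5.1 gives $s\le t$.

Thus $J$ is a quasi embedding, and $O_d(\alpha)$ is a well order. ∎

**Proposition 6.2.** *Suppose $f(n)/2^n$ is superpolynomial. For every dilator $W$, there is a dilator $V$ such that eventually $\gamma_V\le f$ and $\mathcal TW$ has a quasi embedding into $\mathcal TV$.*

*Proof.* Let $Q_r$ be the set of constructors of $W$ whose arity and numerical code are at most $r$. Then $|Q_r|\le r+1$. For $\sigma\in W(X)$, let $\operatorname{rk}\sigma$ be the least $r$ such that $g\sigma\in Q_r$ for some bijection $g$ from $\operatorname{supp}\sigma$ to a discrete order $[m]$.

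By functoriality, the rank is invariant under quasi embeddings. For $n\ge1$, at most $(r+1)n^r$ elements of $W([n])$ have rank at most $r$.

Choose $0<m_0<m_1<\cdots$ such that
$$1+n+(r+1)n^r2^n\le f(n)\qquad\text{for all }n\ge m_r.$$
Put
$$V'(X)=\{(\sigma,b):\sigma\in W(X),\ b\subseteq X,\ |b|=m_{\operatorname{rk}\sigma}\}.$$
Use the componentwise order, with $\le^*$ on sets. The support of $(\sigma,b)$ is $\operatorname{supp}\sigma\cup b$.

By invariance of rank, the action $g(\sigma,b)=(g\sigma,g[b])$ is well defined and satisfies the support condition. Normality and preservation of wpos hold because they hold in both components. So $V$ is a dilator. For $m_r\le n<m_{r+1}$, only ranks at most $r$ occur in $V'([n])$. Hence $\gamma_V(n)\le f(n)$.

Define $J:\mathcal TW\to\mathcal TV$ by
$$J(\kappa\sigma)=\kappa\big(J\sigma,\ \{S^i0:i<m_{\operatorname{rk}\sigma}\}\big).$$
This requires $J$ to be a quasi embedding on $\operatorname{supp}\sigma$. Formally, we assign the value $0$ if it is not. The following induction shows that this case never occurs.

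Suppose $J$ is a quasi embedding on the terms of height less than $n$. Let $s=\kappa\sigma$ and $t=\kappa\tau$ have height at most $n$, with $J(s)\le J(t)$. We show $s\le t$ by a side induction on the height of $t$.

By (1) and (4), either $J\sigma\le J\tau$, or $J(s)\le J(x)$ for some $x\in\operatorname{supp}\tau$. In the first case, the main induction hypothesis gives $\sigma\le\tau$. In the second, the side induction hypothesis gives $s\le x$. In both cases $s\le t$. ∎

**Proof of Theorem A.**

(a) A dilator with finite trace has polynomially bounded growth. Together with Proposition 3.3, this shows that $\mathsf{UKT}[f]$ concerns exactly the dilators with finite trace. Apply known result 2.

(b) Proposition 6.1 and Theorem 5.3 show that $\mathsf{UKT}[f]$ implies $\mathsf{KT}_d$. Proposition 3.3 and Theorem 5.3 give the converse.

(c) By Proposition 6.2, $\mathsf{UKT}[f]$ is equivalent to $\mathsf{UKT}$. Apply known result 1. ∎

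## 7. The exact dichotomy over $\mathsf{RCA}_0$

The first part of the next lemma strengthens [FU, Lemma 3.2], which obtains $\mathsf{ADS}$ by a similar argument.

**Lemma 7.1** ($\mathsf{RCA}_0$). *If some dilator has a support with at least two elements, then $\mathsf{Prod}$ holds. If some dilator has supports of unbounded size, then arithmetical comprehension holds.*

*Proof.* Let $q$ be a constructor of arity $m\ge2$, and let $Y_0,Y_1$ be wpos. Then $Y=Y_0+Y_1+[m-2]$ is a wpo. For $y=(y_0,y_1)$, let $g_y:[m]\to Y$ enumerate $y_0$, $y_1$ and the last summand. Its range is an antichain. By normality, $g_yq\le g_{y'}q$ implies $y_0\le y'_0$ and $y_1\le y'_1$. So $Y_0\times Y_1$ has a quasi embedding into the wpo $W(Y)$.

For the second claim we use a result of [FHMSV]. Over $\mathsf{RCA}_0$, arithmetical comprehension is equivalent to the following statement: for any finite subsets $a_0,a_1,\dots$ of a wpo $Y$, there are $i<j$ such that each element of $a_i$ is below some element of $a_j$.

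To prove this statement, replace each $a_i$ by its antichain of maximal elements. Let $Z$ be the wpo obtained by stacking antichains of sizes $1,2,\dots$ in increasing order. Choose constructors $q_i$ of arity at least $|a_i|$. Let $g_i$ map $\operatorname{supp}q_i$ bijectively onto the union of $a_i$ and an antichain of $Z$. There are $i<j$ with $g_iq_i\le g_jq_j$ in $W(Y+Z)$. Normality gives the conclusion. ∎

The second claim explains the base theory in Theorem A. In an $\omega$-model of $\mathsf{RCA}_0$ without arithmetical comprehension, every dilator covered by some $\mathsf{UKT}[f]$ has finite trace and is monotone. Its fixed point is then really a wpo, by [FU, Theorem 2.5]. So all the principles $\mathsf{UKT}[f]$ hold in such a model.

**Lemma 7.2** ($\mathsf{RCA}_0+\mathsf H$). *Let $W$ be a dilator with $W(1)$ finite and all supports of size at most one. Then $\mathcal TW$ is a wpo.*

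*Proof.* The sets $C$ and $U$ of constructors of arity zero and one are finite. Each element of $W(X)$ is a constant $c\in C$, or has the form $u(x)$ with $u\in U$ and $x\in X$.

Put $u\preceq v$ if $u(x)\le v(y)$ for $x<y$. This does not depend on $X$, $x$ or $y$, since $W$ preserves embeddings. The relation is reflexive by monotonicity. A three-element chain shows that it is transitive. Choose representatives $r_0,\dots,r_{k-1}$ of its equivalence classes such that $r_a\preceq r_b$ implies $a\le b$.

We first prove $\mathsf{RT}^1_k$, using an order from [U]. Suppose $\chi:\mathbb N\to k$ has only finite colour classes. Put $i\sqsubset j$ if $\chi(i)>\chi(j)$, or if $\chi(i)=\chi(j)$ and $i>j$.

Along a descending sequence, the colours weakly increase. By $\Sigma^0_1$-induction they are eventually constant, which would give an infinite colour class. So $\sqsubset$ is a well order.

Hence there are $i<j$ with $r_{\chi(i)}(i)\le r_{\chi(j)}(j)$ in $W(\mathbb N,\sqsubseteq)$. Normality gives $i\sqsubset j$, so $\chi(i)>\chi(j)$. But we also get $r_{\chi(i)}\preceq r_{\chi(j)}$, a contradiction.

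Thus $\mathsf{RT}^1_k$ holds, and so does $\mathsf{RT}^1_{k+3}$. By $\mathsf H$, the words over $k+3$ letters form a wpo. We use the letters $0,1,\#$ and one letter $\bar u$ for each equivalence class in $U$. Assign distinct binary words $\langle u\rangle$ of a common length to the elements $u\in C\cup U$. Suppressing $\kappa$, encode the term $s=u_n(\cdots u_1(c)\cdots)$ by
$$\langle c\rangle\,\#\,\langle u_1\rangle\,\bar u_1\cdots\langle u_n\rangle\,\bar u_n.$$

Suppose this word embeds into the code of $t=v_m(\cdots v_1(c')\cdots)$. Then $c=c'$. The letters other than $0,1$ give a strictly increasing $h$ with $h(0)=0$ and $\bar u_i=\bar v_{h(i)}$ for $i\ge1$. Let $s_i$ and $t_i$ be the subterms of height $i$. We show by induction that $s_i\le t_{h(i)}$, with equality if $h(i)=i$. The case $i=0$ is $c=c'$.

If $h(i)=i>0$, then $h(i-1)=i-1$, and $\langle u_i\rangle$ embeds into $\langle v_i\rangle$. So $u_i=v_i$ and $s_i=t_i$.

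If $h(i)>i$, then $s_{i-1}\le t_{h(i-1)}\le t_{h(i)-1}$. The outer terms have different heights, so $s_{i-1}<t_{h(i)-1}$. Since $u_i\preceq v_{h(i)}$, we get $s_i\le t_{h(i)}$.

Hence $s\le t$, and the encoding is a quasi embedding. ∎

**Proof of Theorem B.** Assume $\psi$. If $\mathsf{RT}^1_k$ holds, then $W(X)=1+[k]\times X$ is a dilator with $W(1)$ finite. Its fixed point is the subword order over $k$ letters. This proves $\mathsf H$.

Assume also $\mathsf{Prod}$, and let $W$ be any dilator. The proof of [FU, Theorem 3.5(b)] constructs the normal PO-dilator
$$W'(X)=[2]+\{(x,y,\sigma)\in X\times X\times W(X):x\ne y\}$$
and a quasi embedding $\mathcal TW\to\mathcal TW'$. That proof uses $\mathsf{CAC}$ only to show that $W'$ preserves wpos, and $\mathsf{Prod}$ suffices for this. Since $W'(1)$ is finite, $\psi$ shows that $\mathcal TW$ is a wpo. So $\mathsf{UKT}$ holds, and $\Pi^1_1$-comprehension follows by [U].

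Conversely, assume $\mathsf H$ and that $\mathsf{Prod}$ implies $\Pi^1_1$-comprehension. If $\mathsf{Prod}$ holds, we get $\mathsf{UKT}$ and hence $\psi$. If it fails, Lemmas 7.1 and 7.2 give $\psi$. This proves the equivalence.

Now let $\varphi$ be a $\Pi^1_2$-theorem of $\mathsf{RCA}_0+\psi$. We prove it in $\mathsf{RCA}_0+\mathsf H$. If $\mathsf{Prod}$ fails, then $\psi$ holds, and so does $\varphi$. If $\mathsf{Prod}$ holds, we have $\mathsf{ADS}$ and hence $\forall k\,\mathsf{RT}^1_k$ [HS, Proposition 4.5]. Then $\mathsf H$ gives Higman's lemma for all finite alphabets. By [FU, Lemma 3.8], $\omega^{\omega^\omega}$ is well founded. So $\varphi$ follows by known result 3. The other inclusion holds because $\psi$ implies $\mathsf H$.

Finally, take Towsner's $\omega$-model of $\mathsf{WKL}_0+\mathsf{ADS}+\neg\mathsf{Prod}$. Like every $\omega$-model, it satisfies $\mathsf H$. So it satisfies $\psi$. It does not satisfy arithmetical comprehension, which implies $\mathsf{Prod}$. ∎
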